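\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent{\bf Proof\,}}{\hfill$\Box$\medskip}

\begin{document}

\title{Degree sums in cliques by induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $t_r(n)$ be the number of edges of the $r$-partite Tur\'an graph on $n$
vertices, where $n\geq r\geq2$. Settling a conjecture of Bollob\'as and
Erd\H{o}s, Bollob\'as and Nikiforov proved that in a graph with $n$ vertices
and $m\geq t_r(n)$ edges a greedy algorithm finds an $r$-clique $R$ with
\[
\sum_{u\in R}d(u)\geq\frac{2rm}{n},
\]
the inequality being strict unless the graph is regular.

We prove this theorem by one short induction on $r$, in which the degrees are
replaced by arbitrary lower bounds for them. The same induction gives their
stability theorem for $m$ slightly below $t_r(n)$.
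\end{abstract}

\section{Introduction}

Throughout, $G$ is a graph with vertex set $V$, and $G=G(n,m)$ means that it
has $n$ vertices and $m$ edges. A vertex $u$ has neighbourhood $\Gamma(u)$ and
degree $d(u)$, and $G[U]$ is the subgraph induced by $U\subseteq V$. For a
real function $w$ on the vertices we put $w(U)=\sum_{u\in U}w(u)$. The Tur\'an
graph $T_r(n)$ is the complete $r$-partite graph of order $n$ with classes as
equal as possible. Its size $t_r(n)$ is the largest size of an $r$-partite
graph of order $n$; in particular, $t_1(n)=0$.

Denote by $\Delta_r(G)$ the largest degree sum of an $r$-clique of $G$, or $0$
if there is no $r$-clique, and by $\Delta_r(n,m)$ the least value of
$\Delta_r(G)$ for $G=G(n,m)$. A conjecture of Bollob\'as and Erd\H{o}s
\cite{BE} from 1975 asserts that
\begin{equation}
\Delta_r(n,m)\geq\frac{2rm}{n} \label{conj}
\end{equation}
whenever $n\geq r\geq2$ and $m\geq t_r(n)$. The range $m>(r-1)n^2/2r$ was
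treated by Edwards \cite{E1}, \cite{E2}, and the range $n>r^2(r-1)/4$ by
Faudree \cite{F}, who chose the clique greedily. Bollob\'as and Nikiforov
\cite{BN} proved the whole conjecture, and showed that a greedy clique gives
strict inequality when the graph is not regular. Khadzhiivanov and Nenov
\cite{KN} studied the same cliques, and the case of equality, by means of
generalized $r$-partite graphs.

The proof in \cite{BN} has two stages, each based on a partition of $V$ by
successive common neighbourhoods. The first uses summation by parts and a
comparison with a complete multipartite graph to show that the greedy
$r$-clique exists and has degree sum at least $(r-1)n$. The second combines
this with a quadratic bound on $m$ and Cauchy's inequality.

In this note both stages are replaced by a single passage to the neighbourhood
of one vertex, which gives the clique, the bound and its strictness together.
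We need neither the partition, nor the intermediate bound $(r-1)n$, nor
Cauchy's inequality, and we do not assume Tur\'an's theorem.

The count that carries our hypothesis to the neighbourhood is that of Bondy
\cite{B}, from his short proof of the dense neighbourhood theorem of
Bollob\'as and Thomason \cite{BT} and Erd\H{o}s and S\'os \cite{ES}. On its
own it does not give (\ref{conj}): in passing to a neighbourhood, different
vertices lose different numbers of edges, so a clique of large degree sum
there need not be above average in $G$. What we add is to charge every vertex
the same, largest possible, loss, and then to compare averages by measuring
them down from the maximum.

The theorem of Bollob\'as and Nikiforov is proved in Sections \ref{greedy} and
\ref{sums}. Section \ref{stab}, which is not needed for this, deals with
stability.

\subsection{Two observations on Tur\'an graphs}

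Let $n\geq r\geq2$, and let $k$ be an integer with $0\leq k\leq n$. Joining
$n-k$ independent vertices to all vertices of $T_{r-1}(k)$ gives an
$r$-partite graph, so
\begin{equation}
t_r(n)\geq t_{r-1}(k)+k(n-k). \label{join}
\end{equation}

The degrees of $T_r(n)$ differ by at most $1$, so its maximum degree
$n-\lfloor n/r\rfloor$ is its average degree rounded up. Hence
\begin{equation}
k\geq\frac{2t_r(n)}{n}\quad\text{implies}\quad k\geq\frac{r-1}{r}\,n.
\label{round}
\end{equation}
If the first inequality in (\ref{round}) is strict, then so is the second.
Indeed, if $k=(r-1)n/r$, then $r$ divides $n$ and $T_r(n)$ is $k$-regular.

\section{A greedy algorithm with weights}\label{greedy}

Give each vertex $u$ of $G$ a real weight $w(u)$. Choose a vertex $v_1$ of
largest weight. As long as the chosen vertices $v_1,\dots,v_{i-1}$ have a
common neighbour, let $v_i$ be a common neighbour of largest weight. Ties are
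broken arbitrarily, and any outcome is called a \emph{$w$-sequence}. Its terms
form a clique. For $w=d$ this is Faudree's algorithm \cite{F}, and the
$d$-sequences are the $\mathfrak{P}$-sequences of \cite{BN}.

\begin{theorem}\label{weights}
Let $n\geq r\geq1$, let $G$ be a graph of order $n$, and let
$w:V\rightarrow\mathbb{R}$ satisfy
\[
w(u)\leq d(u)\ \text{ for all }u\in V,\qquad w(V)\geq2t_r(n).
\]
Then every $w$-sequence $v_1,v_2,\dots$ has at least $r$ terms, and
\begin{equation}
\sum_{i=1}^{r}w(v_i)\geq\frac{r}{n}\,w(V). \label{goal}
\end{equation}
If $r\geq2$ and $w$ is not constant, then (\ref{goal}) is strict.
\end{theorem}

\begin{proof}
We use induction on $r$. For $r=1$ the claim is that the largest weight is at
least the average weight. Let $r\geq2$, and set $M=w(v_1)$, $U=\Gamma(v_1)$
and $k=|U|$. Then
\begin{equation}
k\geq M\geq\frac{w(V)}{n}\geq\frac{2t_r(n)}{n}, \label{chain}
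\end{equation}
so $k\geq(r-1)n/r\geq r-1$ by (\ref{round}).

For $u\in U$ put $w'(u)=w(u)-(n-k)$. As only $n-k$ vertices lie outside $U$,
the degree of $u$ in $G[U]$ is at least $w'(u)$. Each of those $n-k$ vertices
has weight at most $M\leq k$, so (\ref{join}) gives
\begin{equation}
w'(U)=w(U)-k(n-k)\geq w(V)-2k(n-k)\geq2t_{r-1}(k). \label{down}
\end{equation}
Thus the induction hypothesis applies to $G[U]$ and $w'$.

Since $w$ and $w'$ differ by a constant on $U$, the sequence $v_2,v_3,\dots$
is a $w'$-sequence of $G[U]$. Hence $v_r$ exists, and the average of $w'$ over
$v_2,\dots,v_r$ is at least its average over $U$. The same is then true of
$w$. Using $w(v_1)=M$, and then $w\leq M$ and $(r-1)/k\leq r/n$, we get
\begin{equation}
\sum_{i=1}^{r}\bigl(M-w(v_i)\bigr)
\leq\frac{r-1}{k}\sum_{u\in U}\bigl(M-w(u)\bigr)
\leq\frac{r}{n}\sum_{u\in V}\bigl(M-w(u)\bigr). \label{up}
\end{equation}
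Cancelling $rM$ gives (\ref{goal}).

If $w$ is not constant, then the last sum in (\ref{up}) is positive. Also the
middle inequality in (\ref{chain}) is strict, so $(r-1)/k<r/n$ by the strict
form of (\ref{round}). The last inequality in (\ref{up}) is therefore strict.
\end{proof}

\section{Cliques with large degree sum}\label{sums}

Taking the degrees as weights, we obtain (\ref{conj}) together with its
strengthening \cite[Theorem 2]{BN}, however the algorithm breaks ties.

\begin{theorem}[Bollob\'as and Nikiforov]\label{main}
Let $n\geq r\geq2$ and $G=G(n,m)$, where $m\geq t_r(n)$. Then every
$d$-sequence $v_1,v_2,\dots$ of $G$ has at least $r$ terms, and
\[
\sum_{i=1}^{r}d(v_i)\geq\frac{2rm}{n},
\]
with strict inequality unless $G$ is regular.
\end{theorem}

\begin{proof}
Apply Theorem \ref{weights} with $w=d$, so that $w(V)=2m$.
\end{proof}

Edge weights need no further argument. If the edges carry weights in $[0,1]$
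with total $m\geq t_r(n)$, then Theorem \ref{weights} applies to the weighted
degrees, and gives an $r$-clique on which they sum to at least $2rm/n$.

\section{Stability below $t_r(n)$}\label{stab}

The induction also works with a real number $\rho$ in place of $r$, if the
last vertex of the clique is counted fractionally.

\begin{theorem}\label{frac}
Let $\rho=r-1+\theta$, where $r\geq1$ is an integer and $0<\theta\leq1$. Let
$G$ be a graph of order $n\geq1$, and let $w:V\rightarrow\mathbb{R}$ satisfy
$w\leq d$ and $w(V)\geq(1-1/\rho)n^2$. Then every $w$-sequence
$v_1,v_2,\dots$ has at least $r$ terms, and
\[
\sum_{i=1}^{r-1}w(v_i)+\theta w(v_r)\geq\frac{\rho}{n}\,w(V).
\]
\end{theorem}

\begin{proof}
Fix $\theta$ and use induction on $r$. The case $r=1$ again says that the
largest weight is at least the average. For $r\geq2$ define $M$, $U$, $k$ and
$w'$ as in the proof of Theorem \ref{weights}. Now
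$k\geq M\geq(\rho-1)n/\rho>0$ and, as in (\ref{down}),
\[
w'(U)\geq\Bigl(1-\frac{1}{\rho}\Bigr)n^2-2k(n-k)
=\Bigl(1-\frac{1}{\rho-1}\Bigr)k^2
+\frac{(\rho k-(\rho-1)n)^2}{\rho(\rho-1)}.
\]
So the induction hypothesis applies to $G[U]$, $w'$ and $\rho-1$. Hence $v_r$
exists, and the function $f=M-w$, which is nonnegative and vanishes at $v_1$,
satisfies
\[
\sum_{i=1}^{r-1}f(v_i)+\theta f(v_r)\leq\frac{\rho-1}{k}\,f(U)
\leq\frac{\rho}{n}\,f(V).
\]
It remains to cancel $\rho M$.
\end{proof}

This yields the stability theorem \cite[Theorem 3]{BN}. The proof given there
allows a shortfall of order $\varepsilon^2n^2$ edges; for fixed $r$ we can
allow order $\varepsilon n^2$.

\begin{corollary}
Let $r\geq2$, $0<\varepsilon<1/r$ and $n\geq r/\sqrt{\varepsilon}$. If
$m>t_r(n)-\varepsilon n^2/(4r)$, then
\[
\Delta_r(n,m)>(1-\varepsilon)\frac{2rm}{n}.
\]
\end{corollary}

\begin{proof}
Put $\rho=(1-\varepsilon)r$, so that $r-1<\rho<r$. If $n\equiv s\pmod r$ and
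$0\leq s<r$, then $2t_r(n)=(1-1/r)n^2-s(r-s)/r$. Since
$s(r-s)/r\leq r/4\leq\varepsilon n^2/(4r)$, we have
\[
2m>\Bigl(1-\frac{1+\varepsilon}{r}\Bigr)n^2
\geq\Bigl(1-\frac{1}{\rho}\Bigr)n^2.
\]
Apply Theorem \ref{frac} with $w=d$ to any $G=G(n,m)$. As $\theta<1$ and
$d(v_r)>0$, the clique $v_1,\dots,v_r$ has degree sum greater than
$2\rho m/n$.
\end{proof}

\end{document}
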